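\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}_X}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Bow}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\intr}{int}

\title{Measurable contact metrics, Dirichlet minimizers and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Hozoori and of Mitsumatsu, Peralta-Salas and Slobodeanu, a smooth critical metric of the Chern-Hamilton energy on a closed contact 3-manifold is invariant under the Reeb flow, unless that flow is algebraic Anosov. We prove the same dichotomy for measurable metrics with coefficients in $L^p$, for any $p>1$, and show that in the second case the metric is smooth. As a consequence, if the infimum of the energy is positive and not attained, then every minimizing sequence of smooth metrics diverges in $L^p$ for all $p>1$. The exponent is sharp: both statements fail for every $p<1$.
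\end{abstract}

\section{Introduction}

When a geometric functional has no smooth minimizer, one looks for a weak one and asks how the minimizing sequences degenerate. This paper studies these questions for the energy introduced by Chern and Hamilton \cite{ch}. Let $(M,\alpha)$ be a contact 3-manifold with Reeb vector field $X$. A {\em contact metric} is a Riemannian metric $g$ for which $X$ is a unit normal to $\xi=\ker\alpha$ and the area form of $\xi$ is $\frac12 d\alpha$. Its {\em torsion} $\Lie g$ has eigenvalues $\pm2\lambda$ on $\xi$, and its {\em Dirichlet energy} is
$$\E(g)=\int_M\lambda^2\ \alpha\wedge d\alpha .$$

Tanno \cite{tanno} derived the Euler-Lagrange equation of $\E$, and Deng \cite{deng} computed the second variation. Rukimbira \cite{ruk} described the metrics of zero energy in terms of generalized Boothby-Wang fibrations, and Perrone \cite{per} related non-vanishing torsion to hyperbolicity. The smooth theory was completed by Hozoori \cite{hoz} and, independently, by Mitsumatsu, Peralta-Salas and Slobodeanu \cite{mps}. They proved that if $g$ is a smooth critical metric, then either $\lambda\equiv0$, or $\lambda$ is a positive constant and $(M,\alpha)$ is {\em algebraic Anosov}. The latter means that, up to finite covers, the Reeb flow is smoothly conjugate to the geodesic flow of a closed surface of constant negative curvature. A cosymplectic analogue was obtained in \cite{cosymp}.

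The energy differentiates $g$ only along $X$. It therefore makes sense for metrics with no transverse regularity, and its Euler-Lagrange equation is an ordinary differential equation on each orbit, with no smoothing effect across orbits. The proofs in \cite{hoz,mps}, on the other hand, apply Sard's theorem to the torsion and take brackets of its eigenvector fields. This leaves the following question.

\begin{question}\label{q}
Does the classification of critical contact metrics hold for measurable metrics? How much integrability does it need?
\end{question}

\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Assumptions:} Throughout, $M$ is a closed connected 3-manifold and $\alpha$ is a $C^\infty$ contact form. We write $X^t$ for the Reeb flow, $f=X^1$ for its time-one map and $\mu$ for the measure $\alpha\wedge d\alpha$. Only the metrics are allowed to be non-smooth.}}

\vskip0.4cm

Measurable contact metrics and their critical points are defined in Section~\ref{s2}. As in the smooth case, the critical points are exactly the minimizers. Our main result is the following.

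\begin{theorem}\label{introclass}(Theorem~\ref{class})
Let $g$ be a critical measurable contact metric on $(M,\alpha)$, with $g\in L^p$ for some $p>1$. Then,

(i) $\lambda=0$ almost everywhere, that is, $g$ is invariant under the Reeb flow;

\noindent or

(ii) $g$ agrees almost everywhere with a smooth metric, $\lambda$ is a positive constant, and $(M,\alpha)$ is algebraic Anosov.
\end{theorem}

In case (i) the metric need not be smooth, since any bounded measurable complex structure on the base of a Boothby-Wang fibration lifts to an invariant metric. When $p>2$ we also describe the flow in this case: it is periodic, or it is dense in a topological 2-torus action and has exactly two closed orbits (Proposition~\ref{zero}). For $1<p\leq 2$ we do not describe the flows in case (i) any further.

The theorem has a consequence which mentions only smooth metrics.

\begin{corollary}\label{introseq}(Corollary~\ref{seq})
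Suppose that $\inf\E>0$ and that $(M,\alpha)$ is not algebraic Anosov. Then, for every $p>1$, the $L^p$ norms of any minimizing sequence of smooth contact metrics tend to infinity.
\end{corollary}

The number $1$ in these statements cannot be lowered.

\begin{theorem}\label{introex}(Theorem~\ref{ex})
There is a closed contact 3-manifold with a critical measurable contact metric $g$ such that $\lambda=1$ almost everywhere and $g$ is in weak $L^1$, hence in $L^p$ for all $p<1$. The Reeb flow is not Anosov, and no contact form on this manifold has a smooth critical metric. For each $p<1$, some minimizing sequence of smooth metrics is bounded in $L^p$.
\end{theorem}

This answers Question~\ref{q} for every exponent except $p=1$, which we have not been able to decide. Our proof uses the strict inequality $p>1$ only once, in a final application of H\"older's inequality.

\begin{question}
Does Theorem~\ref{introclass} hold for $p=1$?
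\end{question}

The dynamical content of Theorem~\ref{introclass} is Theorem~\ref{rigid}. Suppose that, on some invariant set of positive volume, $DX^t|_\xi$ equals $\pm\mathrm{diag}(e^{\lambda t},e^{-\lambda t})$ in a unimodular frame of class $L^q$, where $\lambda>0$ and $q>2$. Then the flow is algebraic Anosov. The closest earlier results that we know of assume uniform hyperbolicity. They are the entropy rigidity theorems of Foulon \cite{foulon} and of De Simoi, Leguil, Vinhage and Yang \cite{dlvy}, and the regularity theorems for measurable invariant conformal structures of de la Llave and Sadovskaya \cite{ls} and of Butler \cite{butler}. Here uniform hyperbolicity is the conclusion. Neither ergodicity nor maximality of the entropy is assumed, and a priori the invariant set could be nowhere dense.

The proof is a length-area argument. A critical metric gives a parameter on almost every stable and unstable leaf, and with it a way to measure the {\em flux} of leaves through a curve. If the metric is unbounded, there are arcs of definite size and arbitrarily small flux. We show that the points within flux distance $r$ of such an arc have measure at most $r^{2-\epsilon}$. On the other hand, leaves of total flux about $r$ have to run alongside the arc through this set. The two estimates are incompatible when $p>1$.

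\vskip0.4cm

Section~\ref{s2} sets up the variational problem, and Section~\ref{s3} collects the tools from ergodic theory. The example is in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} contain the two halves of the measure estimate, and Section~\ref{s7} completes the classification.

\section{Measurable contact metrics and their energy}\label{s2}

We refer to \cite{bl} for smooth contact metrics. Fix one such metric $g_0$, and write $|\cdot|$ for its norm. The inner products on $\xi_z$ with area form $\frac12d\alpha$ form a hyperbolic plane $\mathbb{H}_z$, and $DX^t$ acts on these planes by isometries. A {\em measurable contact metric} is a measurable choice of $g_z\in\mathbb{H}_z$, extended to $TM$ by making $X$ a unit normal to $\xi$. Put
$$\|g\|:=\tr_{g_0}(g|_\xi)=2\cosh \mathrm{dist}(g,g_0).$$
We write $g\in L^p$ if $\int\|g\|^p\,d\mu<\infty$. Any $g$-orthonormal basis $(e_1,e_2)$ of $\xi_z$ satisfies $|e_1|^2+|e_2|^2=\|g\|$.

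A measurable tensor $T$ is {\em differentiable along $X$} if, for almost every $z$, the curve $t\mapsto((X^t)^*T)_z$ is locally absolutely continuous. Then $\Lie T$ is defined almost everywhere. For such a metric we write
$$\Lie g=2g(S\,\cdot,\cdot)\quad\text{on }\xi .$$
The endomorphism $S$ is $g$-symmetric and traceless, with eigenvalues $\pm\lambda$, $\lambda\geq0$. The curve $((X^t)^*g)_z$ in $\mathbb{H}_z$ has speed $2\lambda(X^tz)$. We set $\E(g)=\int\lambda^2d\mu=\frac12\int\tr S^2\,d\mu$.

\begin{definition}
A measurable contact metric $g$ of finite energy is {\em critical} if
$$\frac{d}{da}\Big|_{a=0}\E\big(g(e^{aA}\cdot,e^{aA}\cdot)\big)=0$$
for every traceless endomorphism field $A$ of $\xi$ which is differentiable along $X$ and has $\|A\|_g\in L^\infty$ and $\|\Lie A\|_g\in L^2$.
\end{definition}

These variations change $\|g\|$ by a bounded factor. So a metric which minimizes $\E$ within the class $L^p$ is critical.

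\begin{proposition}\label{crit}
For a measurable contact metric $g$ of finite energy, the following are equivalent:

(1) $g$ is critical;

(2) $S$ agrees almost everywhere with a flow-invariant tensor;

(3) $g$ minimizes $\E$ among all measurable contact metrics of finite energy.

\noindent In this case $\lambda$ is flow-invariant. Where $\lambda>0$, the $g$-unit eigenvectors $e_u,e_s$ of $S$ satisfy
\begin{equation}\label{frame}
|d\alpha(e_u,e_s)|=2,\qquad DX^te_u=\pm e^{\lambda t}e_u,\qquad DX^te_s=\pm e^{-\lambda t}e_s .
\end{equation}
\end{proposition}

For smooth metrics, (2) is Tanno's equation.

\begin{proof}
Let $P=e^{aA}$. The tensor $S$ of the varied metric is conjugate by $P$ to the sum of $S$ and the $g$-symmetric part of $(\Lie P)P^{-1}$. Hence the first variation is $\int\tr(S\,\Lie A)\,d\mu$.

Assume (1). Let $\chi=\psi(\log\|g\|-k)$, where $\psi$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $|X\cdot\log\|g\||\leq2\lambda+C$, we may take $A=\chi A_0$ for any smooth traceless $A_0$. This gives $\Lie(\chi S)=(X\cdot\chi)S$ in the sense of distributions, with $\chi S$ and $(X\cdot\chi) S$ in $L^2$. Thus, on almost every orbit, $S$ is invariant over the time intervals where $\log\|g\|<k$. Letting $k\to\infty$ gives (2).

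Assume (2). Then $((X^t)^*g)_z=g_z(e^{2tS}\cdot,\cdot)$, which gives \eqref{frame} and $\|DX^t|_\xi\|_g=e^{\lambda t}$ for $t\geq0$. Let $g'$ be another metric of finite energy, with eigenvalue function $\lambda'$. We have
$$\log\|DX^t|_{\xi_z}\|_{g'}\leq\int_0^t\lambda'(X^vz)\,dv.$$
Almost every orbit returns at arbitrarily large times to a set where $\|g\|$ and $\|g'\|$ are bounded. So $\lambda$ is at most the Birkhoff average of $\lambda'$, and Jensen's inequality gives $\E(g)\leq\E(g')$. Finally, (3) clearly implies (1).
\end{proof}

Enlarging the class of metrics does not change the infimum.

\begin{lemma}\label{approx}
Let $g$ have finite energy and let $p>0$. There are smooth contact metrics $g_j$ with $\E(g_j)\to\E(g)$ and $\int\|g_j\|^pd\mu\to\int\|g\|^pd\mu$.
\end{lemma}

\begin{proof}
Project $g_z$ to the closed ball of radius $R$ about $(g_0)_z$ in $\mathbb{H}_z$. The projection is 1-Lipschitz both in the point and in the center of the ball. So it increases $\lambda$ by at most a constant independent of $R$, and it changes $\lambda$ only on a set whose measure tends to zero as $R\to\infty$. We may therefore assume that $g=g_0(e^A\cdot,\cdot)$, where $A$ is bounded, symmetric and traceless, with derivative along $X$ in $L^2$. A partition of unity and convolution in flow boxes give smooth, uniformly bounded, symmetric traceless $A_j$ which converge to $A$ almost everywhere, and whose derivatives along $X$ converge in $L^2$. The metrics $g_0(e^{A_j}\cdot,\cdot)$ are as required.
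\end{proof}

\section{Tools from smooth ergodic theory}\label{s3}

A {\em hyperbolic frame} consists of an invariant set $\Omega$ with $\mu(\Omega)>0$, a constant $\lambda>0$, and measurable sections $e_u,e_s$ of $\xi$ over $\Omega$ satisfying \eqref{frame}. Note that $|e_u||e_s|\geq1$.

By recurrence, \eqref{frame} implies that the transverse Lyapunov exponents are $\pm\lambda$. By Pesin's theorem \cite{pesin}, the set where these exponents are non-zero is, up to a null set, a countable union of ergodic components of positive measure. Hence a critical metric of positive energy gives a hyperbolic frame, and any hyperbolic frame can be restricted to an ergodic component.

In Sections~\ref{s3}, \ref{s5} and~\ref{s6} we fix a hyperbolic frame with the flow ergodic on $\Omega$. We write $m$ for the normalized restriction of $\mu$ to $\Omega$, and $K$ for the support of $m$. We remove invariant null sets from $\Omega$ freely, so that in particular $\Omega\subset K$. Replacing $\alpha$ by $-\alpha$ exchanges stable and unstable objects, so each statement about the latter has a counterpart for the former. We regard $(M,g_0)$ as isometrically embedded in some $\R^d$, and measure distances and derivatives there.

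\subsection{Horocycles}

Let $W^{uu}(z)$ be the strong unstable Pesin manifold of $z\in\Omega$. It has a $C^\infty$ parametrization $\gamma^u_z:\R\to W^{uu}(z)$, depending measurably on $z$, with $\gamma^u_z(0)=z$ and $(\gamma^u_z)'(0)=e_u(z)$, whose speed at a point $y$ is
\begin{equation}\label{speed}
|e_u(z)|\ \lim_{t\to\infty}\frac{\|DX^{-t}|_{T_zW^{uu}}\|}{\|DX^{-t}|_{T_yW^{uu}}\|}.
\end{equation}
This is the non-stationary linearization; see \cite[Section~2]{ks}. The curve is tangent to $\xi$, because $\alpha$ is invariant. From \eqref{speed} we get
$$X^t\gamma^u_z(s)=\gamma^u_{X^tz}(\pm e^{\lambda t}s).$$
The stable curves $\gamma_z^s$ are defined in the same way. Let $\widehat\Omega=\{\pm e_u(z):z\in\Omega\}$, with the symmetric lift $\widehat m$ of $m$.

\begin{proposition}\label{horo}
(1) If $y,z\in\Omega$ and $y=\gamma^u_z(s)$, then $\gamma^u_y(\pm\,\cdot)=\gamma^u_z(s+\cdot)$.

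(2) The formula $\mathsf h^s(\pm e_u(z))=\pm(\gamma_z^u)'(\pm s)$ defines, modulo null sets, a measure preserving flow on $(\widehat\Omega,\widehat m)$.
\end{proposition}

\begin{proof}
By \eqref{speed} and \eqref{frame}, the two parametrizations in (1) differ by an affine map, whose slope has absolute value $\lim_{t\to\infty}|e_u(X^{-t}y)|/|e_u(X^{-t}z)|$. Take a compact set of measure greater than $1/2$ on which $|e_u|$ is continuous. We may assume that all backward orbits in $\Omega$ visit it with frequency greater than $1/2$. Then $X^{-t}y$ and $X^{-t}z$ lie in it simultaneously for arbitrarily large $t$, and their distance tends to zero. So the limit is $1$.

Take an increasing measurable partition $\zeta$ subordinate to the unstable manifolds of $f$. The conditional measures of $m$ on its atoms are absolutely continuous, and their densities with respect to arc length are inversely proportional to \eqref{speed} \cite[Corollary~6.1.4]{ly}. In other words, they are multiples of $ds$. The same holds for $f^k\zeta$, whose atoms exhaust the leaves as $k\to\infty$. For fixed $s$, the map $\mathsf h^s$ therefore preserves $\widehat m$ on the set of vectors whose base point it moves within an atom of $f^k\zeta$. These sets increase to a set of full measure, which proves (2).
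\end{proof}

In particular, for almost every $z$ we have $\gamma^u_z(s)\in\Omega$ for almost every $s$, and so $\gamma^u_z(\R)\subset K$. We regard functions on $\Omega$ as functions on $\widehat\Omega$.

\subsection{Rectangles and Bowen balls}

A {\em transversal} is a closed embedded disc transverse to $X$. Its area is measured with $|d\alpha|$. Fix a finite disjoint union $\T$ of transversals, such that every orbit segment of length $1$ meets $\intr\T$. For a hyperbolic closed orbit $q$, a {\em $q$-rectangle} is a disc in $\intr \T$ bounded by four arcs which meet transversally at the corners and lie alternately in the weak manifolds $W^u(q)$ and $W^s(q)$. These are the $su$-quadrilaterals of Buzzi, Crovisier and Sarig \cite{bcs}; see \cite{lop} for flows.

\begin{proposition}\label{rect}
Let $\nu$ be an ergodic measure of the flow with positive entropy. There is a hyperbolic closed orbit $q$ such that, for $\nu$-almost every orbit, each point where it meets $\intr\T$ lies in the interior of arbitrarily small $q$-rectangles.
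\end{proposition}

\begin{proof}
By Ruelle's inequality $\nu$ is hyperbolic. It is not carried by a closed orbit, so each weak stable or unstable leaf has $\nu$-measure zero. The local weak unstable manifolds of a small piece of a Pesin block cut $\T$ in a $C^1$-continuous family of disjoint graphs. All but countably many graphs through typical points are accumulated from both sides by other such graphs. The same holds for stable manifolds. So the points in question lie inside arbitrarily small rectangles bounded by invariant manifolds of $\nu$-typical points.

By Katok's theorem \cite{katok}, $\nu$ is homoclinically related to a hyperbolic closed orbit $q$. By the inclination lemma, compact pieces of the weak stable and unstable manifolds of typical points are then $C^1$ limits of pieces of $W^s(q)$ and $W^u(q)$. See \cite[Section~10]{bcl} for these two facts in the case of flows. We can thus approximate the rectangles above by $q$-rectangles.
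\end{proof}

A {\em Bowen ball} of length $T\in\mathbb N$ and radius $\delta$ is a set of the form
$$\{z: |f^jz-f^jw|<\delta\ \text{ for }0\leq j\leq T\}.$$

\begin{theorem}[Yomdin \cite{yom}, see also \cite{gromov}]\label{yomdin}
For each $\epsilon>0$ there are $r\in\mathbb N$ and $\delta,C>0$ with the following property. If $\sigma:[-1,1]\to M$ has derivatives of orders $1,\dots,r$ bounded by $1$, and $\Bow$ is a Bowen ball of length $T$ and radius $\delta$, then
$$\int_{\sigma^{-1}(\Bow)}|(f^T\circ\sigma)'|\leq Ce^{\epsilon T}.$$
\end{theorem}

\begin{theorem}[Bowen {\cite[Theorem~2]{bowen}}]\label{bowen}
The set of points which are generic for some $f$-invariant measure of zero entropy has zero topological entropy in Bowen's sense. That is, for all $\beta,\delta,T>0$, it is covered by countably many Bowen balls of radius $\delta$ and lengths $T_i\geq T$, with $\sum_i e^{-\beta T_i}\leq1$.
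\end{theorem}

\section{A singular minimizer}\label{s4}

The example combines the volume preserving blow-up of Katok and Lewis \cite{kl} with the contact fiber sum \cite[Section~7.4]{geiges}.

\begin{theorem}\label{ex}
There is a closed connected contact 3-manifold $(M,\alpha)$ with a critical measurable contact metric $g$ such that:

(1) $g$ is smooth, with $\lambda=1$, away from an invariant torus;

(2) $\mu\{\|g\|>R\}\leq C/R$ for all $R>0$;

(3) the Reeb flow is not Anosov, and no contact form on $M$ has a smooth critical metric;

(4) for each $p<1$, some minimizing sequence of smooth metrics is bounded in $L^p$.
\end{theorem}

\begin{proof}
Let $M_0=\Gamma\backslash PSL(2,\R)$ be the unit tangent bundle of a closed hyperbolic surface. Its contact form is $\alpha_0=2(G^{-1}dG)_{11}$, where $G$ is the matrix variable. It has a smooth critical metric with $\lambda=1$. Choose a closed orbit $\gamma$, of period $\ell$, over a primitive filling geodesic. After conjugating $\Gamma$, a neighborhood of $\gamma$ has coordinates $(t,x,y)$, with $t\in\R/\ell\mathbb Z$, given by
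$$G=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}\begin{pmatrix}\sqrt{1+xy}&x\\y&\sqrt{1+xy}\end{pmatrix}.$$
With $x=\sqrt s\cos\theta$ and $y=\sqrt s\sin\theta$, we compute
$$\alpha_0=(1+2xy)\,dt+y\,dx-x\,dy=(1+s\sin2\theta)\,dt-s\,d\theta .$$
The last expression is smooth for all real $s$, and $\alpha_0\wedge d\alpha_0=-dt\wedge ds\wedge d\theta$. It is also invariant under $(t,s,\theta)\mapsto(t,-s,-\theta)$.

Take two copies of $M_0\setminus\gamma$ and a neck $\{|s|<s_0\}$. Attach the part $s>0$ of the neck to the first copy by the coordinates above, and the part $s<0$ to the second copy by the involution. This gives a closed contact manifold $(M,\alpha)$. The torus $\{s=0\}$ is invariant, since $d\alpha$ vanishes on it. On its complement we use the critical metric of $M_0$. The resulting metric $g$ is critical by Proposition~\ref{crit}. Since $dx^2+dy^2=ds^2/(4s)+s\,d\theta^2$, we have $\|g\|\leq C/|s|$ in the neck. This proves (1) and (2). Then (4) follows from Proposition~\ref{crit} and Lemma~\ref{approx}.

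An Anosov 3-flow has no smooth closed invariant surface, since such a surface would be tangent to a weak invariant bundle and its area would grow or decay exponentially. The manifold $M_0\setminus\gamma$ is hyperbolic of finite volume \cite{fh}. So $M$ splits along an incompressible torus into two hyperbolic pieces, and is not Seifert fibered. Every closed 3-manifold with a smooth critical contact metric is Seifert fibered \cite{hoz,mps}. This proves (3).
\end{proof}

\section{Small scale geometry of horocycles}\label{s5}

In this section we assume that $e_u,e_s\in L^2(m)$. We first show that this bound on first derivatives controls all derivatives along the leaves. The argument is an interpolation estimate in the spirit of Yomdin's.

\begin{lemma}\label{scale}
For each $r\geq2$ there are $\eta>0$ and a measurable function $\rho$, defined almost everywhere on $\Omega$ with values in $(0,1]$, such that:

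(1) $1/\rho\in L^2(m)$, and $|\rho\circ\mathsf h^s-\rho|\leq|s|$;

(2) the curve $\sigma_z(v)=\gamma^u_z(\rho(z)v)$, $v\in[-1,1]$, has derivatives of orders $1,\dots,r$ bounded by $1$. In particular $|e_u|\leq1/\rho$;

(3) if $e_u\notin L^\infty(m)$, then every set of full measure contains points $z$ with $\rho(z)$ arbitrarily small and $\diam\sigma_z=\eta$.
\end{lemma}

\begin{proof}
Extend $f$ to a smooth compactly supported map of $\R^d$. Put $L=e^{\lambda/2}$, and increase $r$ so that $L^r\geq2(\|Df\|_\infty+1)$. For a small $\eta$ to be chosen, define
$$\ell(z)=\max\{\ell\leq1:\diam\gamma^u_z[-\ell,\ell]\leq\eta\},\qquad \rho(z)=\inf_{j\geq0}L^j\ell(f^{-j}z).$$
If $\ell(z)<1$, then $\eta/(2\ell(z))$ is at most the maximal function of $|e_u|$ along $\mathsf h^s$. The maximal ergodic theorem gives $1/\ell\in L^2$. So $\sum_jL^{-2j}\ell^{-2}\circ f^{-j}$ is integrable. It follows that $1/\rho\in L^2$, and that the infimum is attained almost everywhere. The function $\ell$ is 1-Lipschitz along $\mathsf h^s$, and hence so is each $L^j\ell\circ f^{-j}$. This proves (1).

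For (2), let $\sigma_j(v)=\gamma^u_{f^{-j}z}(\pm L^{-j}\rho(z)v)$ for $v\in[-1,1]$, with signs chosen so that
$$\sigma_j(v)=f(\sigma_{j+1}(v/L)).$$
All these curves have diameter at most $\eta$. Put $a_j=\|\sigma_j^{(r)}\|_\infty$. The Landau-Kolmogorov inequality gives
\begin{equation}\label{lk}
\|\sigma_j^{(k)}\|_\infty\leq C\eta^{1-k/r}(\eta+a_j)^{k/r},\qquad 1\leq k\leq r .
\end{equation}
Each term of $(f\circ\sigma_{j+1})^{(r)}$ other than $Df\cdot\sigma_{j+1}^{(r)}$ contains at least two derivatives of $\sigma_{j+1}$, whose orders add up to $r$. By \eqref{lk}, for small $\eta$,
$$a_j\leq L^{-r}\big(\|Df\|_\infty a_{j+1}+C'\eta(\eta+a_{j+1})\big)\leq\tfrac12(a_{j+1}+\eta).$$
Moreover $a_j\leq L^{-jr}\|\gamma^u_{f^{-j}z}\|_{C^r[-1,1]}$, so $\liminf a_j=0$ almost everywhere, by recurrence. Therefore $a_0\leq\eta$, and \eqref{lk} gives (2) if $\eta$ is small.

For (3), we may assume that the given set is $f$-invariant. By (2), it contains points $y$ with $\rho(y)<1$ arbitrarily small. Let the infimum defining $\rho(y)$ be attained at $j$, and put $z=f^{-j}y$. Then $\rho(z)\geq L^{-j}\rho(y)=\ell(z)$. So $\rho(z)=\ell(z)\leq\rho(y)<1$, and $\diam\sigma_z=\eta$.
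\end{proof}

The next estimate holds for all Bowen balls, not only for those centered at typical points.

\begin{proposition}\label{gibbs}
For each $\epsilon>0$ there are $\delta,C>0$ such that every Bowen ball $\Bow$ of length $T$ and radius $\delta$ satisfies
$$m(\Bow)\leq Ce^{-(\lambda-\epsilon)T}.$$
\end{proposition}

\begin{proof}
Take $r$ and $\delta$ from Theorem~\ref{yomdin}, for both $f$ and $f^{-1}$, and take $\rho$ from Lemma~\ref{scale}. Let $G=1_\Bow\cdot|e_u|\circ f^T$. The speed of $f^T\circ\gamma^u_z$ is $e^{\lambda T}|e_u|\circ f^T$ almost everywhere. So Theorem~\ref{yomdin}, applied to $\sigma_z$, gives
$$\int_{|s|\leq\rho}G\circ\mathsf h^s\,ds\leq Ce^{-(\lambda-\epsilon)T}.$$
Multiply by $\rho^{-2}$, integrate over $\widehat\Omega$, and use the invariance of $\widehat m$. We obtain
$$\int G\cdot\Big(\int_{\{s:\,|s|\leq\rho\circ\mathsf h^{-s}\}}(\rho\circ\mathsf h^{-s})^{-2}\,ds\Big)\,d\widehat m\leq Ce^{-(\lambda-\epsilon)T}\int\rho^{-2}dm .$$
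For $|s|\leq\rho/2$ we have $\rho/2\leq\rho\circ\mathsf h^{-s}\leq3\rho/2$. So the inner integral is at least $4/(9\rho)\geq\frac49|e_u|$, and
$$\int_\Bow|e_u|\cdot|e_u|\circ f^T\,dm\leq C'e^{-(\lambda-\epsilon)T}.$$
Since $f^T\Bow$ is a Bowen ball for $f^{-1}$, the same inequality holds with $e_s$ in place of $e_u$. The product of the two integrands is at least $1$, because $|e_u||e_s|\geq1$. Hence their sum is at least $1$, and the claim follows by adding the two inequalities.
\end{proof}

\section{Holonomy and flux}\label{s6}

The goal of this section is Proposition~\ref{cover}: the points joined to a given point by arcs of small flux lie in subexponentially many Bowen balls.

\subsection{Holonomy of Reeb flows}

A {\em holonomy image} of a path $c$ in a transversal $B$ is a path $\tilde c(s)=X^{t(s)}c(s)\in B$, with $t$ continuous. We need to control the variation of $t(s)$, even though $\tilde c$ may be very long. This rests on the identity
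\begin{equation}\label{dt}
\tilde c^{\,*}\alpha=c^*\alpha+dt,
\end{equation}
and on the following form of the Weinstein conjecture.

\begin{theorem}[Taubes {\cite[Theorem~1]{taubes}}]\label{taubes}
There is a non-empty finite union $\Lambda$ of closed Reeb orbits such that $c_1(\xi)\in H^2(M;\R)$ is Poincar\'e dual to a linear combination of the components of $\Lambda$.
\end{theorem}

Let $\pi:\mathbb S\to M$ be the circle bundle of oriented directions in $TM/\R X$, and let $\widehat X$ generate the induced flow on $\mathbb S$.

\begin{lemma}\label{angle}
Over $M\setminus\Lambda$ there is a closed 1-form $\Theta$ on $\mathbb S$, with integral $2\pi$ on the fibers, such that $\Theta(\widehat X)$ is bounded.
\end{lemma}

\begin{proof}
Let $\Theta_0$ be a connection form, with $d\Theta_0=\pi^*\omega$. Take polar coordinates $(r_i,\vartheta_i)$ in the normal discs of the components of $\Lambda$, and a cutoff $\psi$ equal to $1$ near $0$. The 2-forms $d(\psi(r_i)d\vartheta_i)$, extended by zero, are non-zero multiples of Thom forms. By Theorem~\ref{taubes}, there are constants $a_i$ and a smooth 1-form $\beta$ on $M$ with $\omega=d(\beta+\sum a_i\psi(r_i)d\vartheta_i)$ off $\Lambda$. Put $\Theta=\Theta_0-\pi^*(\beta+\sum a_i\psi(r_i)d\vartheta_i)$. Each $d\vartheta_i(X)$ is bounded, because $X$ is tangent to $\Lambda$.
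\end{proof}

A {\em chart} is a transversal $D$ disjoint from $\Lambda$, with coordinates $(x,y)\in[-b,b]^2$ and a number $0<t_0\leq1$, such that:
\begin{itemize}
\item $(z,t)\mapsto X^tz$ embeds $D\times[-t_0,t_0]$ as a flow box;
\item $|\int_c\alpha|\leq t_0$ for every arc $c\subset D$ of coordinate length at most $10b$.
\end{itemize}
Given coordinates on a transversal, centered at a point off $\Lambda$, these conditions hold for a fixed $t_0$ and all small $b$. {\em Projection} to $D$ always means projection along the flow in this box. An embedded arc in $D$ is {\em admissible} if its coordinate length is at most $10b$ and it consists of at most three smooth pieces, along each of which $x$ or $y$ has non-vanishing derivative.

\begin{lemma}\label{hol}
There is a constant $C_0$, depending only on $\alpha$, with the following property. Let $D$ be a chart, and let $B$ be a transversal disjoint from $\Lambda$ with $\area(B)\leq t_0$. If $c\subset D$ is admissible and $\tilde c(s)=X^{t(s)}c(s)$ is a holonomy image in $B$, then $\tilde c$ is embedded, and
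$$\max_s|t(s)-t(0)|\leq C_0\area(B)\max_s|t(s)|+C(D,B).$$
\end{lemma}

\begin{proof}
The path $\tilde c$ is locally injective. If it is not injective, then some $\tilde c|_{[s,s']}$ is a Jordan curve in $B$. By \eqref{dt} and Stokes' theorem, $|t(s')-t(s)|\leq\area(B)+t_0\leq2t_0$. So two distinct points of $D$ are joined by an orbit segment of length at most $2t_0$, which contradicts the definition of a chart.

For the estimate, it is enough to treat one smooth piece of $c$. Put $T=\max|t|$ and identify $B$ with the unit disc. The directions of the vectors $DX^vc'(s)$, for $v$ between $0$ and $t(s)$, sweep out a singular disc in $\mathbb S$. It lies over $M\setminus\Lambda$, since $\Lambda$ is invariant. So $\Theta$ has zero integral on its boundary, and the same is true for each subarc of $c$. The two sides along the flow contribute at most $2\|\Theta(\widehat X)\|_\infty T$. Over $D$ and over $B$, the form $\pm\Theta$ differs from the differential of the coordinate angle by the differential of a bounded function. The tangent angle of $c$ varies by at most $\pi$. Hence the net turning of the tangent along any subarc of $\tilde c$ has absolute value at most
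$$\Theta_*:=2\|\Theta(\widehat X)\|_\infty T+C(D,B).$$

Let $o\notin\tilde c$, and let $W$ be the oscillation of a continuous argument of $\tilde c-o$. We claim that $W\leq\Theta_*+\pi$. The arc $\log(\tilde c-o)$ is embedded in $\mathbb C$. It has a subarc which crosses a closed horizontal strip of height $W$ and stays in that strip. All secants from the first point of this subarc, and all secants to its last point, have directions in one closed half-plane. By Hopf's secant argument from the proof of the Umlaufsatz, its net turning is at most $\pi$ in absolute value. The exponential map adds $\pm W$ to the net turning, and the claim follows.

Close up $\tilde c|_{[0,s]}$ by a straight segment. The winding number of this loop about any point off it is at most $1+\Theta_*/2\pi$ in absolute value. By Stokes' theorem, the integral of $\alpha$ over the loop is at most $(1+\Theta_*/2\pi)\area(B)$ in absolute value. Now apply \eqref{dt}.
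\end{proof}

\begin{remark}\label{cont}
If in addition $C_0\area(B)\leq1/2$, the lemma bounds $t(s)$ in terms of $t(0)$. So a holonomy image which starts in $\intr B$ can be continued, uniquely, until $c$ ends or $\tilde c$ reaches $\partial B$.
\end{remark}

\subsection{Flux and enclosed points}

For $z\in\Omega$ and $n\geq1$, consider the compact sheets
$$\Sigma^u_z(n)=\{X^t\gamma^u_z(s):|s|\leq1,\ |t|\leq n\},\qquad \Sigma^s_z(n)=\{X^t\gamma^s_z(s):|s|\leq1,\ |t|\leq n\}.$$
The {\em flux} through a compact set $A\subset M$ is
$$F_n(A)=m\{z:(\Sigma^u_z(n)\cup\Sigma^s_z(n))\cap A\neq\emptyset\}.$$
It is monotone in $n$ and in $A$, and subadditive in $A$. If each point of $A'$ is obtained from a point of $A$ by flowing for a time of absolute value at most $k$, then
\begin{equation}\label{shift}
F_n(A')\leq F_{n+k}(A).
\end{equation}

\begin{lemma}\label{flux}
(1) If $F_1(A)>0$, then $F_n(A)\to1$ as $n\to\infty$.

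(2) If $e_u\in L^1(m)$, there are constants $C_n$ such that $F_n(\gamma^u_w[-a,a])\leq C_na$ for almost every $w$ and all $0<a\leq1$.
\end{lemma}

\begin{proof}
The set of $z$ for which some $\Sigma^u_z(n)$ meets $A$ is backward invariant, and its stable counterpart is forward invariant. So (1) follows from ergodicity.

For (2), write $\gamma=\gamma^u_w[-a,a]$. If $\Sigma^u_z(n)$ meets $\gamma$, then $z$ lies on the weak unstable manifold of $w$, which is a null set. Let $Y$ be the set of $z$ for which $\Sigma^s_z(n)$ meets $\gamma$. Fix a set $Q$ with $m(Q)\geq1/2$, on which $\gamma^s_z|_{[-1,1]}$ has speed at most $C$. If $z\in Y$, $T\geq0$ and $X^Tz\in Q$, then $X^Tz$ is within $Ce^{-\lambda T}$ of $\bigcup_{|t|\leq n}X^t(X^T\gamma)$. The volume of this neighborhood is at most $C_ne^{-\lambda T}(\mathrm{length}(X^T\gamma)+e^{-\lambda T})$. Hence
$$m(Y\cap X^{-T}Q)\leq C_n\Big(\int_{-a}^a|e_u|(X^T\gamma^u_w(s))\,ds+e^{-2\lambda T}\Big).$$
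The Birkhoff averages of $|e_u|$ converge in $L^1(m)$ to $\int|e_u|dm$. By Proposition~\ref{horo}(2), along some sequence $T_k\to\infty$ they converge in $L^1$ on $\gamma^u_w[-1,1]$, for almost every $w$. Average the inequality over $T\in[0,T_k]$ and let $k\to\infty$. We get $m(Y)m(Q)\leq2C_na\int|e_u|dm$.
\end{proof}

\begin{definition}
A point $x\in\intr\T\setminus\Lambda$ is {\em enclosed} if the following holds for every transversal $B\subset\intr\T$ with $x\in\intr B$. There are an open neighborhood $V\subset\intr B$ of $x$ and constants $n_0,\kappa>0$, such that every path $c$ in $B$ from $V$ to $\partial B$ has $F_{n_0}(c)\geq\kappa$.
\end{definition}

It is enough to check this for small $B$.

\begin{lemma}\label{enc}
Let $\nu$ be an ergodic measure of the flow on $K$ with positive entropy. For $\nu$-almost every orbit, each point where it meets $\intr\T$ is enclosed.
\end{lemma}

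\begin{proof}
{\em Step 1. A family of unstable arcs.} Choose a compact set $P_0\subset\Omega$ of positive measure on which $z\mapsto\gamma^u_z|_{[-1,1]}$ is $C^1$-continuous. Choose $z_0\notin\Lambda$ in the support of $m|_{P_0}$, with forward orbit dense in $K$. Take a chart $D$ centered at $z_0$, whose vertical axis $I$ is the projection of a stable arc through $z_0$, and in which $e_u(z_0)$ projects to a horizontal vector. Take $b$ small, and let $P$ be the part of $P_0$ in a sufficiently small neighborhood of $z_0$. For $z\in P$, an arc of $\gamma^u_z[-1,1]$ through $z$ projects to the graph $\Gamma_z\subset D$ of a function on $[-b,b]$ with slope at most $1$. Two such graphs are equal or disjoint, since they lie in weak unstable leaves. So any two points of $I\cup\bigcup_z\Gamma_z$ are joined within this set by an admissible arc.

{\em Step 2. Unstable leaves leave small discs.} Let $q$ and $x\in K\setminus\Lambda$ be as in Proposition~\ref{rect}. Take $B$ around $x$, disjoint from $\Lambda$, and so small that Remark~\ref{cont} applies and $2t_0\area(B)<\mu(P)$. Take a $q$-rectangle $R\subset\intr B$ around $x$. Choose coordinates $(u,v)\in[-1-\eta,1+\eta]^2$ on a neighborhood of $R$ in $\intr B$, with $R=[-1,1]^2$, the lines $v=\pm1$ in $W^u(q)$, and the lines $u=\pm1$ in $W^s(q)$. We take $\eta$ small, and fix a neighborhood $V$ of $x$ contained in $(-1+\eta,1-\eta)^2$.

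The forward images of the stable arc through $z_0$ shrink, and they come arbitrarily close to $x$. So $I$ has a holonomy image in $V$. Continue it along each $\Gamma_z$ in both directions, and let $P'$ be the set of $z\in P$ for which it does not reach $\partial B$. We obtain a map $\bigcup_{z\in P'}\Gamma_z\to B$, which is injective by Lemma~\ref{hol}. It is pieced together from countably many local holonomy maps, each preserving $d\alpha$. So it preserves area, and
$$\mu(P')\leq2t_0\area(B)<\mu(P).$$

Let $P^u$ be $P\setminus P'$ with the null set $W^u(q)$ removed. For $z\in P^u$, the sheet $\Sigma^u_z(n)$ contains a path in $B$ from $V$ to $\partial B$. By Remark~\ref{cont}, $n$ can be chosen independently of $z$. This path avoids $W^u(q)$, and in particular the lines $v=\pm1$. It must therefore cross one of the two strips $\{|u\mp1|\leq\eta,\ |v|\leq1\}$ from one vertical edge to the other.

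{\em Step 3. Barriers.} By the Hartman-Grobman theorem, the return map of $q$ is linear in some continuous coordinates. If $\eta$ is small, a fixed holonomy carries each of the two strips into these coordinates, with its vertical edges on opposite sides of the stable axis. For large $k$, independent of $z$, the $k$-th iterate of a subpath of the crossing path runs along the whole local unstable axis, as close to it as we wish. Each segment $v=\pm1$ is a holonomy image of an arc of that axis.

Consequently, there is $n_0$ such that, for every $z\in P^u$, the sheet $\Sigma^u_z(n_0)$ contains two paths which run from end to end in prescribed thin neighborhoods of the segments $v=\pm1$. Reversing time, and assuming that $B$ was also small enough for the stable version of Step~1, we get a set $P^s$ of positive measure with the same property for $\Sigma^s_z(n_0)$ and the segments $u=\pm1$.

For any $z\in P^u$ and $z'\in P^s$, the four paths contain a loop close to $\partial R$ which winds once around $V$. A path from $V$ to $\partial B$ meets each such loop. So it meets $\Sigma^u_z(n_0)$ for all $z\in P^u$, or it meets $\Sigma^s_{z'}(n_0)$ for all $z'\in P^s$. We can take $\kappa=\min(m(P^u),m(P^s))$.
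\end{proof}

\subsection{Arcs of small flux}

\begin{proposition}\label{cover}
Let $D$ be a chart and let $0<\epsilon,\delta<1$. There is $0<\kappa\leq1$ such that the following holds for all large $n$, uniformly in $w\in D$. Let $Y$ be the set of points of $K\cap D$ which are joined to $w$ by an admissible arc $c$ with $F_n(c)<\kappa$, and let $N=\lfloor(1-\epsilon)n\rfloor$. Then $f^{-N}Y$ is covered by at most $e^{\epsilon n}$ Bowen balls of length $2N$ and radius $\delta$.
\end{proposition}

\begin{proof}
Cover $K$ by $k_0$ sets of diameter less than $\delta$. Choose $\beta>0$ with $4\beta+2\beta\log(3k_0)<\epsilon/2$. Let $T\geq3$ be a large integer, to be chosen in terms of $\beta,\delta,\epsilon$.

{\em Step 1. An open set in which orbits spend most of their time.} Take Bowen balls $\Bow_i$ of radius $\delta/2$ and lengths $T_i\geq T$ as in Theorem~\ref{bowen}. For each enclosed point $x$, choose a transversal $B_x\subset\intr\T\setminus\Lambda$ around it, so small that $\area(B_x)\leq t_0$, that $C_0\area(B_x)\leq\epsilon/2$, and that $\diam X^tB_x<\delta/10$ for $|t|\leq T+1$. Let $V_x,n_x,\kappa_x$ be given by the definition of an enclosed point, and put $U_x=\bigcup_{|t|<1}X^tV_x$.

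The union of all the open sets $\Bow_i$ and $U_x$ has full measure for each ergodic $f$-invariant measure $\nu$ on $K$. If $\nu$ has zero entropy, this is Theorem~\ref{bowen}. Otherwise it follows from Lemma~\ref{enc}, applied to $\int_0^1X^t_*\nu\,dt$. So the union has full measure for all $f$-invariant probability measures on $K$. These measures form a compact set, and the measure of an open set is lower semicontinuous. Hence some finite subfamily has a union $U$ of measure greater than $1-\beta$ for all of them. It follows that every sufficiently long $f$-orbit segment in $K$ spends at most a fraction $\beta$ of its time outside $U$. From now on we use only this finite subfamily, and we let $\kappa$ be the minimum of $1$ and its numbers $\kappa_x$.

{\em Step 2. Visits to $V_x$ are shared with $w$.} Let $z\in Y$, and let $c$ be an arc from $z$ to $w$ as in the statement. Suppose that $X^tz\in V_x$ with $|t|\leq N+1$. Continue this to a holonomy image $\tilde c$ in $B_x$. As long as it is defined, Lemma~\ref{hol} gives, for large $n$,
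$$|t(s)|\leq\frac{N+1+C(D,B_x)}{1-\epsilon/2}\leq n-n_x .$$
By \eqref{shift}, $F_{n_x}(\tilde c)\leq F_n(c)<\kappa_x$. So $\tilde c$ does not reach $\partial B_x$, and it ends at a point $X^{t'}w\in B_x$ with $|t'|\leq n$. Two continuous solutions $t(s)$ of $X^{t(s)}c(s)\in\intr\T$ are identical or never equal. Therefore $t'$ is an increasing function of $t$, even when different sets $V_x$ are involved.

{\em Step 3. Coding.} We assign a word to each $z\in Y$. Start at $j=-N$, and repeat the following while $j\leq N$.
\begin{itemize}
\item If $f^jz$ lies in some $\Bow_i$, write down $i$ and increase $j$ by $T_i$.
\item Otherwise, if $f^jz$ lies in some $U_x$, choose $t$ with $|j-t|<1$ and $X^tz\in V_x$. Write down a {\em mark}, labeled by $j-t$ rounded down to a multiple of $\delta/10$. Increase $j$ by $T$.
\item Otherwise, write down one of the $k_0$ sets containing $f^jz$, and increase $j$ by $1$.
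\end{itemize}
We also record the sequence of times $t'$ given by Step~2 for the marks, rounded down to multiples of $\delta/10$.

At a mark, $f^{j+i}z$ is within $\delta/10$ of $X^{t'+j-t+i}w$ for $0\leq i\leq T$. So two points with the same word and the same sequence stay less than $\delta$ apart under $f^j$, for $|j|\leq N$. It remains to count words and sequences.

The sequences are non-decreasing, have at most $2n/T+1$ terms, and take values in a fixed set with at most $20n/\delta+2$ elements. If $T$ is large, their number is at most $e^{\epsilon n/2}$ for large $n$.

To count words, give the three kinds of letters the weights $e^{-2\beta T_i}$, $e^{-2\beta T}$ and $1/(3k_0)$, and give each word the product of the weights of its letters. If $T$ is large, all letters together have weight at most $1$. So the non-empty words with at most $2n+1$ letters have total weight at most $2n+1$. Let $T_*$ be the largest of $T$ and the finitely many $T_i$. By Step~1, each word that occurs has weight at least
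$$e^{-2\beta(2n+T_*)}(3k_0)^{-\beta(2n+1)}.$$
By the choice of $\beta$, at most $e^{\epsilon n/2}$ words occur when $n$ is large.
\end{proof}

\section{Rigidity and the classification of critical metrics}\label{s7}

\begin{proposition}\label{bounded}
Consider a hyperbolic frame with the flow ergodic on $\Omega$. If $e_u,e_s\in L^q(m)$ for some $q>2$, then $e_u,e_s\in L^\infty(m)$.
\end{proposition}

\begin{proof}
By symmetry, suppose that $e_u\notin L^\infty(m)$.

{\em Step 1. Arcs of definite size and vanishing flux.} By Lemma~\ref{scale}(3), there are points $z_k$ with $\rho(z_k)\to0$ such that the curves $\sigma_{z_k}$ lie in $K$, have diameter $\eta$ and are bounded in $C^2$. We may assume that Lemma~\ref{flux}(2) holds at each $z_k$. A subsequence converges in $C^1$ to a non-constant curve in $K$ tangent to $\xi$. Choose a regular interior point of this curve off $\Lambda$, and a small chart $D$ centered there, in which its tangent projects to a horizontal vector. For large $k$, a subarc of $\sigma_{z_k}$ projects to the graph $\Gamma_k\subset D$ of a function $y_k$ on $[-b,b]$ with slope at most $1$. By \eqref{shift} and Lemma~\ref{flux}(2),
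\begin{equation}\label{wall}
F_n(\Gamma_k)\to0\quad\text{as }k\to\infty,\quad\text{for each fixed }n.
\end{equation}

Let $I_x=\{x\}\times[-b,b]$. The center of $D$ is in $K$, so the interior of the flow box has positive $m$-measure. For $z\in\Omega$ in this interior, one of $e_u(z),e_s(z)$ has a non-vertical projection. So $\Sigma^u_z(1)\cup\Sigma^s_z(1)$ meets $I_x$ for an interval of values of $x$. By Fubini's theorem, $F_1(I_x)>0$ for a set of $x$ of positive measure.

Fix a small $\epsilon>0$. Take $\delta<1$ from Proposition~\ref{gibbs}, and then take $\kappa$ from Proposition~\ref{cover}, applied with radius $\delta/2$. By Lemma~\ref{flux}(1), there is a set $J\subset[-b,b]$ of positive measure such that, for all large $n$, we have $F_n(I_x)\geq\kappa/2$ for every $x\in J$. Below, constants may depend on these choices but not on $n$.

{\em Step 2. A thin neighborhood.} For large $n$, use \eqref{wall} to choose $k$ with $F_n(\Gamma_k)<\kappa/2$. For $x\in J$, let $c_x$ be the segment $I_x\cap\{|y-y_k(x)|\leq a(x)\}$, where $a(x)$ is the least number for which $F_n(c_x)\geq\kappa/2$. The sheets are compact, so the flux of such a segment is upper semicontinuous in $(x,a)$. Hence $a(x)$ exists and is measurable. Put
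$$E=\bigcup_{x\in J}\ \bigcup_{|t|\leq t_1}X^tc_x,\qquad t_1=\min(t_0,\delta/2).$$

A point of $c_x$ with $|y-y_k(x)|<a(x)$ is joined to $w=(0,y_k(0))$ by a vertical segment followed by an arc of $\Gamma_k$. This is an admissible arc with $F_n<\kappa$. By Proposition~\ref{cover}, the set $f^{-N}(E\cap K)$ is covered, up to a null set, by $e^{\epsilon n}$ Bowen balls of length $2N$ and radius $\delta$. Proposition~\ref{gibbs} gives
\begin{equation}\label{upper}
m(E)\leq Ce^{-(2\lambda(1-\epsilon)-3\epsilon)n}.
\end{equation}

{\em Step 3. Length and area.} Suppose that $\Sigma^u_z(n)$ meets $c_x$. Then the image of $\Sigma^u_z(n+1)\cap E$ under the coordinate map $(x,y,t)\mapsto(x,t)$ contains $\{x\}\times[-t_1,t_1]$. By the area formula, for almost every $z$,
$$\big|\{x\in J:\Sigma^u_z(n)\cap c_x\neq\emptyset\}\big|\leq C\int_{-n-1}^{n+1}\int_{-1}^1e^{\lambda t}\,(1_E|e_u|)(X^t\gamma^u_z(s))\,ds\,dt .$$
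The same holds for stable sheets, with $e^{-\lambda t}$ and $e_s$. Integrate in $z$, using the invariance of $m$ and Proposition~\ref{horo}(2). With H\"older's inequality we obtain
$$\frac\kappa2|J|\leq\int_JF_n(c_x)\,dx\leq Ce^{\lambda n}\int_E(|e_u|+|e_s|)\,dm\leq C'e^{\lambda n}m(E)^{1-1/q}.$$
Since $q>2$, we could choose $\epsilon$ so that $(1-1/q)(2\lambda(1-\epsilon)-3\epsilon)>\lambda$. By \eqref{upper}, the right side then tends to zero as $n\to\infty$. This is a contradiction.
\end{proof}

Once the frame is bounded, we can appeal to entropy rigidity.

\begin{theorem}[Foulon \cite{foulon}, see also \cite{dlvy}]\label{foulon}
If the Reeb flow of $(M,\alpha)$ is Anosov and the normalized contact volume has maximal entropy, then $(M,\alpha)$ is algebraic Anosov.
\end{theorem}

\begin{theorem}\label{rigid}
If $(M,\alpha)$ has a hyperbolic frame with $e_u,e_s\in L^q(\Omega)$ for some $q>2$, then it is algebraic Anosov.
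\end{theorem}

\begin{proof}
Pass to an ergodic component. By Proposition~\ref{bounded} and the inequality $|e_u||e_s|\geq1$, both lengths lie in some interval $[1/C,C]$ along almost every orbit in $\Omega$. Taking limits, at every point of $K$ we get a basis $(v_u,v_s)$ of $\xi$ with $|d\alpha(v_u,v_s)|=2$, such that $e^{-\lambda t}|DX^tv_u|$ and $e^{\lambda t}|DX^tv_s|$ lie in $[1/C,C]$ for all $t$. Thus $K$ is a uniformly hyperbolic set, and $\|DX^t\|\leq C'e^{\lambda|t|}$ on $K$.

The set $K$ contains the local strong stable and unstable manifolds of almost all of its points. By continuity, it contains those of all of its points. Starting from $z\in K$, move a short signed distance along the unstable manifold, then along the stable manifold, and then along the flow. This is a continuous injection of a neighborhood of $0\in\R^3$ into $K$. By invariance of domain, $K$ is open. So $K=M$ and the flow is Anosov.

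A volume preserving Anosov flow is ergodic, so $\Omega$ has full measure. The entropy of $m$ is $\lambda$ by Pesin's formula. By Ruelle's inequality and the bound on $DX^t$, no invariant measure has larger entropy. Theorem~\ref{foulon} finishes the proof.
\end{proof}

\begin{theorem}\label{class}
Let $g$ be a critical measurable contact metric on $(M,\alpha)$, with $g\in L^p$ for some $p>1$. Then,

(i) $\lambda=0$ almost everywhere, that is, $g$ is invariant under the Reeb flow;

\noindent or

(ii) $g$ agrees almost everywhere with a smooth metric, $\lambda$ is a positive constant, and $(M,\alpha)$ is algebraic Anosov.
\end{theorem}

\begin{proof}
If (i) fails, then $g$ gives a hyperbolic frame with $|e_u|^2+|e_s|^2=\|g\|$, as in Section~\ref{s3}. By Theorem~\ref{rigid} with $q=2p$, the contact manifold is algebraic Anosov. The flow is then ergodic, so $\lambda$ is a positive constant almost everywhere.

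An algebraic Anosov contact manifold has a smooth critical metric $g_1$ \cite{hoz,mps}. The frames of $g$ and $g_1$ both satisfy \eqref{frame} with $\lambda$ the Lyapunov exponent, and both span the strong unstable and stable bundles, which are smooth. So $\|e_u\|_{g_1}$ and $\|e_s\|_{g_1}$ are invariant functions, and hence constant. Thus $g$ is obtained from $g_1$ by rescaling these two orthogonal line bundles by constants, and it is smooth.
\end{proof}

\begin{corollary}\label{seq}
Suppose that $\inf\E>0$ and that $(M,\alpha)$ is not algebraic Anosov. If $g_k$ are smooth contact metrics with $\E(g_k)\to\inf\E$, then $\int\|g_k\|^pd\mu\to\infty$ for every $p>1$.
\end{corollary}

\begin{proof}
Otherwise we may assume that the sequence is bounded in $L^p$. It is then bounded in the space of measurable contact metrics with $\mathrm{dist}(g,g_0)\in L^2$, equipped with the $L^2$ distance. This is a complete CAT(0) space, so a nested sequence of non-empty bounded closed convex subsets has a common point \cite{bacak}. Let $g$ lie in the closed convex hull of every tail of the sequence.

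Geodesics in this space are pointwise geodesics in $\mathbb H_z$, so they preserve smoothness. Both $\E$ and $\int\|\cdot\|^pd\mu$ are convex along them, by convexity of the hyperbolic distance. Hence $g$ is the almost everywhere limit of another minimizing sequence of smooth metrics which is bounded in $L^p$. Fatou's lemma gives $g\in L^p$. Together with lower semicontinuity of the energy of curves in $\mathbb H_z$, it also shows that $g$, after a change on a null set, is differentiable along $X$ with $\E(g)\leq\inf\E$. By Lemma~\ref{approx}, $g$ is a minimizer among measurable metrics and $\E(g)=\inf\E>0$. This contradicts Theorem~\ref{class}.
\end{proof}

We finish by describing the flows in case (i) when $p>2$. This covers, in particular, all bounded metrics.

\begin{proposition}\label{zero}
Suppose that the Reeb flow preserves a measurable contact metric $g\in L^p$, with $p>2$. Then the flow is periodic, so that $(M,\alpha)$ is a generalized Boothby-Wang fibration, or it is dense in an effective topological action of a 2-torus and has exactly two closed orbits.
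\end{proposition}

\begin{proof}
We have $\|DX^t\|^2\leq\|g\|\cdot\|g\|\circ X^t$, so $DX^t$ is bounded in $L^p(M)$, uniformly in $t$. The function $\|DX^t\|$ changes by a uniformly bounded factor along orbit segments of length $1$. So the restrictions of $X^t$ to a transversal are bounded in $W^{1,p}$, and the flow is equicontinuous by Morrey's inequality. Its closure $G$ in the homeomorphism group of $M$ is compact, connected and abelian. A locally compact group acting effectively on a connected 3-manifold is a Lie group \cite{pardon}, so $G$ is a torus. Its principal orbits are free, and its one-dimensional orbits are the closed Reeb orbits.

Closed orbits exist by Theorem~\ref{taubes}, so $\dim G\leq2$. If $\dim G=1$, the flow is periodic. If $\dim G=2$, then by \cite{mostert} the quotient $M/G$ is a circle or an interval, and only its endpoints are non-free orbits. It must be an interval, since there is a closed orbit. A finite stabilizer at an endpoint would contain an element reversing the orientation of $M$, which is impossible because $G$ is connected. So both endpoints are circles.
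\end{proof}

\begin{thebibliography}{99}

\bibitem{bacak} Ba\v c\'ak, M. {\em Convex analysis and optimization in Hadamard spaces.} De Gruyter, 2014.

\bibitem{bl} Blair, D. E. {\em Riemannian geometry of contact and symplectic manifolds.} Second edition, Birkh\"auser, 2010.

\bibitem{bowen} Bowen, R. {\em Topological entropy for noncompact sets.} Trans. Amer. Math. Soc. 184 (1973): 125--136.

\bibitem{butler} Butler, C. {\em Measurable rigidity of the cohomological equation for linear cocycles over hyperbolic systems.} Israel J. Math. 227 (2018). arXiv:1510.07719.

\bibitem{bcl} Buzzi, J., Crovisier, S., and Lima, Y. {\em Symbolic dynamics for large non-uniformly hyperbolic sets of three dimensional flows.} arXiv:2307.14319.

\bibitem{bcs} Buzzi, J., Crovisier, S., and Sarig, O. {\em Measures of maximal entropy for surface diffeomorphisms.} Ann. of Math. 195 (2022): 421--508.

\bibitem{ch} Chern, S.-S., and Hamilton, R. S. {\em On Riemannian metrics adapted to three-dimensional contact manifolds.} Arbeitstagung Bonn 1984, Lecture Notes in Math. 1111, Springer, 1985.

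\bibitem{deng} Deng, S. {\em The second variation of the Dirichlet energy on contact manifolds.} Kodai Math. J. 14 (1991): 470--476.

\bibitem{dlvy} De Simoi, J., Leguil, M., Vinhage, K., and Yang, Y. {\em Entropy rigidity for 3D conservative Anosov flows and dispersing billiards.} Geom. Funct. Anal. 30 (2020). arXiv:2003.09345.

\bibitem{cosymp} Dyhr, S., Gonz\'alez-Prieto, \'A., Miranda, E., and Peralta-Salas, D. {\em Cosymplectic Chern--Hamilton conjecture.} arXiv:2505.10379.

\bibitem{foulon} Foulon, P. {\em Entropy rigidity of Anosov flows in dimension three.} Ergodic Theory Dynam. Systems 21 (2001): 1101--1112.

\bibitem{fh} Foulon, P., and Hasselblatt, B. {\em Contact Anosov flows on hyperbolic 3-manifolds.} Geom. Topol. 17 (2013): 1225--1252.

\bibitem{geiges} Geiges, H. {\em An introduction to contact topology.} Cambridge University Press, 2008.

\bibitem{gromov} Gromov, M. {\em Entropy, homology and semialgebraic geometry.} Ast\'erisque 145--146 (1987): 225--240.

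\bibitem{hoz} Hozoori, S. {\em Anosov contact metrics, Dirichlet optimization and entropy.} arXiv:2311.15397.

\bibitem{ks} Kalinin, B., and Sadovskaya, V. {\em Normal forms for non-uniform contractions.} J. Mod. Dyn. 11 (2017). arXiv:1604.03963.

\bibitem{katok} Katok, A. {\em Lyapunov exponents, entropy and periodic orbits for diffeomorphisms.} Publ. Math. IH\'ES 51 (1980): 137--173.

\bibitem{kl} Katok, A., and Lewis, J. {\em Global rigidity results for lattice actions on tori and new examples of volume-preserving actions.} Israel J. Math. 93 (1996): 253--280.

\bibitem{ly} Ledrappier, F., and Young, L.-S. {\em The metric entropy of diffeomorphisms, I.} Ann. of Math. 122 (1985): 509--539.

\bibitem{lop} Lima, Y., Obata, D., and Poletti, M. {\em Uniqueness of the measure of maximal entropy for geodesic flows on surfaces.} arXiv:2511.22022.

\bibitem{ls} de la Llave, R., and Sadovskaya, V. {\em On the regularity of integrable conformal structures invariant under Anosov systems.} Discrete Contin. Dyn. Syst. 12 (2005): 377--385.

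\bibitem{mps} Mitsumatsu, Y., Peralta-Salas, D., and Slobodeanu, R. {\em On the existence of critical compatible metrics on contact 3-manifolds.} Bull. London Math. Soc. 57 (2025): 79--95.

\bibitem{mostert} Mostert, P. S. {\em On a compact Lie group acting on a manifold.} Ann. of Math. 65 (1957): 447--455.

\bibitem{pardon} Pardon, J. {\em The Hilbert--Smith conjecture for three-manifolds.} J. Amer. Math. Soc. 26 (2013): 879--899.

\bibitem{per} Perrone, D. {\em Torsion and conformally Anosov flows in contact Riemannian geometry.} J. Geom. 83 (2005): 164--174.

\bibitem{pesin} Pesin, Ya. B. {\em Characteristic Lyapunov exponents and smooth ergodic theory.} Russian Math. Surveys 32.4 (1977): 55--114.

\bibitem{ruk} Rukimbira, P. {\em Chern-Hamilton's conjecture and K-contactness.} Houston J. Math. 21 (1995): 709--718.

\bibitem{tanno} Tanno, S. {\em Variational problems on contact Riemannian manifolds.} Trans. Amer. Math. Soc. 314 (1989): 349--379.

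\bibitem{taubes} Taubes, C. H. {\em The Seiberg-Witten equations and the Weinstein conjecture.} Geom. Topol. 11 (2007): 2117--2202. arXiv:math/0611007.

\bibitem{yom} Yomdin, Y. {\em Volume growth and entropy.} Israel J. Math. 57 (1987): 285--300.

\end{thebibliography}
\end{document}
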